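\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Hyp}[Thm]{Hypotheses}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\newenvironment{enuma}{\begin{enumerate}[\rm(a)]}{\end{enumerate}}
\newcommand{\calf}{\mathcal F}
\newcommand{\cale}{\mathcal E}
\newcommand{\calm}{\mathcal M}
\newcommand{\cald}{\mathcal D}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\bK}{\mathbf K}
\newcommand{\gee}{\varepsilon}
\newcommand{\nsg}{\trianglelefteq}
\newcommand{\nnsg}{\ntrianglelefteq}
\newcommand{\gen}[1]{\langle#1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Syl}{Syl}
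\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Fusion systems of finite simple groups]{A short proof of the Oliver--Ruiz theorem on fusion systems of finite simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oliver and Ruiz described the smallest subsystem of index prime to $p$ in the $p$-fusion system of each known finite simple group, and decided when it is simple and when it is exotic. We give a shorter proof of their theorem. For odd $p$, the groups of Lie type in characteristic other than $p$ are handled by one matrix computation in $SL_p^\pm(q)$, together with a description of fusion in the classical groups by a single character.
\end{abstract}

\maketitle

Let $p$ be a prime, $G$ a finite group, and $S$ a Sylow $p$-subgroup of $G$. The subgroups of $S$, with the maps between them that come from conjugation in $G$, form a category $\calf_S(G)$ called the \emph{$p$-fusion system} of $G$. It is the model for Puig's notion of a saturated fusion system. Such a system is \emph{realizable} if it comes from a finite group in this way, and \emph{exotic} if not.

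Saturated fusion systems have normal subsystems, so one can ask whether the fusion system $\calf$ of a simple group is simple. Often the obstruction is $O^{p'}(\calf)$, the smallest subsystem of index prime to $p$. Ruiz \cite{Ruiz} computed this subsystem for the general linear groups and found that it can be exotic. Aschbacher \cite[Chapter 16]{A} treated the alternating groups, the sporadic groups, and the groups of Lie type in characteristic $p$. Oliver and Ruiz \cite{OR} settled the remaining cases and obtained the theorem below, of which we give a new proof. Their refinements of it are included in Theorem \ref{t:final}.

\begin{Th}[Oliver--Ruiz]\label{ThA}
Let $G$ be a known finite simple group, $p$ a prime divisor of its order, $S\in\Syl_p(G)$, and $\calf=\calf_S(G)$. One of the following holds.
\begin{enuma}
\item $S$ is normal in $\calf$.
\item $(G,p)=(G_2(q),3)$ with $q\equiv\pm1\pmod 9$. Here $O_3(\calf)$ has order $3$, and $O^{3'}(\calf)$ is a proper subsystem, realized by $SL_3^\pm(q)$.
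\item $p\ge5$, and $G$ is $PSL_n^\pm(q)$, $PSp_{2n}(q)$, $\Omega_{2n+1}(q)$ or $P\Omega_{2n+2}^\pm(q)$ with $n\ge2$ and $q\not\equiv0,\pm1\pmod p$. Here $O^{p'}(\calf)$ is simple and exotic.
\item $O^{p'}(\calf)$ is simple and is the fusion system of a known finite simple group.
\end{enuma}
In case \textup{(c)}, $\calf$ has a normal subsystem $\calf_0$ of index at most $2$ such that a saturated fusion system $\cale$ over $S$ with $O^{p'}(\cale)=O^{p'}(\calf)$ is realizable exactly when $\cale\ge\calf_0$.
\end{Th}

As in \cite{OR}, the classification of finite simple groups is needed only to show that certain systems are exotic.

The main case is that where $p$ is odd and $G$ is of Lie type in another characteristic. The problem there is to decide which automorphisms of the $p$-part of a suitable maximal torus lie in $O^{p'}(\calf)$. We use two observations.
\begin{itemize}
\item The Weyl group of a suitably placed subgroup $SL_p^\pm(q)$ always lies in $O^{p'}(\calf)$ (Proposition \ref{p:key}). Its conjugates supply all the automorphisms we need, in classical and exceptional groups alike, apart from one involution in ${}^3D_4(q)$.
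\item In a full classical group, an isomorphism between $p$-subgroups comes from conjugation exactly when it preserves the character of the natural module. So all these groups yield one explicit family of fusion systems. The same character controls the automorphisms of $O^{p'}(\calf)$, and this leads to the last assertion of Theorem \ref{ThA}.
\end{itemize}
These replace several substantial ingredients of \cite{OR}. We do not need the equivalences of fusion systems proved by homotopy theory in \cite{BMO1}, the classifications of fusion systems over $p$-groups with an abelian subgroup of index $p$, or the model theorem. Nor do we need a general theory of $O^{p'}(-)$ for radical subgroups, products, and subsystems of $p$-power index. No result of \cite{OR} is used. Like its authors, we quote Aschbacher's results for the three families named above, and the theorems of Flores--Foote and Ruiz--Viruel.

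Several ideas are borrowed. Working with the automizer of a weakly closed subgroup is the method of \cite[\S\,3]{OR}. The extraspecial subgroup in Proposition \ref{p:key} is familiar from \cite{AF}, \cite{BM} and \cite{Ruiz}; our point is that the computation with it can be done once, without checking that any subgroup containing it is centric. Lemma \ref{l:char} is close to the results in \cite[Appendix A]{BMO1}. The multiplicative map in Proposition \ref{p:D} follows \cite{Ruiz} and \cite[Lemma 3.3]{OR}. The use of field automorphisms to realize extensions, and the outline of the proof of exoticity, are as in \cite[\S\,4]{OR}.

Section \ref{s:defs} collects the results we quote, and Section \ref{s:key} contains the computation in $SL_p^\pm(q)$. The classical groups are studied in Section \ref{s:classical}, and the proof is completed in Section \ref{s:simple}.

\smallskip
\textbf{Notation: } We write $c_g$ for the map $x\mapsto gxg^{-1}$, $v_p$ for the $p$-adic valuation, and $\ord_p(q)$ for the order of $q$ modulo $p$. A superscript $\gee=\pm1$ on $GL$, $SL$ or $E_6$ selects the untwisted or twisted group. The Tits group counts as a group of Lie type in characteristic $2$.

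\section{Definitions and quoted results}\label{s:defs}

Our reference for fusion systems is \cite[Part I]{AKO}. Let $\calf$ be a saturated fusion system over a finite $p$-group $S$. A subgroup of $S$ is \emph{centric} if each of its $\calf$-conjugates contains its own centralizer in $S$. It is \emph{weakly closed} if it is its only $\calf$-conjugate, and \emph{strongly closed} if it contains all $\calf$-conjugates of its elements. We use two cases of the extension axiom. A morphism $P\to S$ with fully centralized image extends to $PC_S(P)$; and if $P\nsg S$, then each element of $\Aut_\calf(P)$ normalizing $\Aut_S(P)$ extends to an element of $\Aut_\calf(S)$.

A subsystem $\cale$ over $S$ has \emph{index prime to $p$} if $\Aut_\cale(P)\ge O^{p'}(\Aut_\calf(P))$ for all $P\le S$. Its index is then $|\Aut_\calf(S):\Aut_\cale(S)|$. A map from the set of morphisms between centric subgroups to a group is \emph{multiplicative} if it takes composites to products and inclusions to $1$.

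\begin{Prop}[{\cite{BCGLO}, \cite[Lemma I.7.6, Theorem I.7.7]{AKO}}]\label{p:theta}\leavevmode
\begin{enuma}
\item There is a smallest saturated subsystem $O^{p'}(\calf)$ of index prime to $p$, and it is normal in $\calf$. Every morphism in $\calf$ is a morphism in $O^{p'}(\calf)$ followed by a restriction of an element of $\Aut_\calf(S)$ (the Frattini condition).
\item There is a multiplicative map $\theta_\calf$ to a finite $p'$-group $\Gamma(\calf)$, surjective on $\Aut_\calf(S)$, through which every multiplicative map to a finite $p'$-group factors.
\item The saturated subsystems of index prime to $p$ correspond bijectively to the subgroups $\Delta\le\Gamma(\calf)$. The subsystem attached to $\Delta$ is generated by $\theta_\calf^{-1}(\Delta)$ and contains no other morphisms between centric subgroups.
\end{enuma}
\end{Prop}

If $\cale\le\calf$ is saturated of index prime to $p$, then $O^{p'}(\cale)=O^{p'}(\calf)$, since the two systems have the same automorphisms of $p$-power order. This applies to $\calf_S(N)\le\calf_S(H)$ when $N\nsg H$ has index prime to $p$. A normal subsystem lies over a strongly closed subgroup, and has index prime to $p$ if that subgroup is $S$. So \emph{$\calf$ is simple if $O^{p'}(\calf)=\calf$ and no subgroup $1\ne T<S$ is strongly closed.}

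The first part of the next lemma is Burnside's fusion argument.

\begin{Lem}\label{l:burnside}
Let $A\le S$ be abelian and weakly closed in $\calf$.
\begin{enuma}
\item Each morphism between subgroups of $A$ extends to an element of $\Aut_\calf(A)$.
\item If $A$ is centric, then $\theta_\calf$ maps $\Aut_\calf(A)$ onto $\Gamma(\calf)$, with kernel $\Aut_{O^{p'}(\calf)}(A)$.
\end{enuma}
\end{Lem}

\begin{proof}
Let $\varphi\colon B\to B'$ be an isomorphism between subgroups of $A$, and let $\rho$ map $B'$ to a fully centralized subgroup. Both $\rho$ and $\rho\varphi$ extend to $A$, and the extensions $w_1,w_2$ map $A$ to itself. Then $w_1^{-1}w_2$ extends $\varphi$. Part (b) follows from Proposition \ref{p:theta}, since $\Aut_\calf(S)$ normalizes $A$.
\end{proof}

In the next two theorems, $G$ is a known simple group, $S\in\Syl_p(G)$, and $\calf=\calf_S(G)$.

\begin{Thm}[{\cite[Theorems 1.1, 1.2]{FF}}]\label{t:FF}
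Assume that $S$ is nonabelian and has a strongly closed subgroup $1\ne T<S$. Then $p=3$ and $G\cong G_2(q)$ with $3\nmid q$; or $G$ is of Lie type and rank one in characteristic $p$; or $(G,p)$ is one of $(J_2,3)$, $(J_3,3)$, $(Co_2,5)$, $(Co_3,5)$, $(HS,5)$, $(McL,5)$, $(J_4,11)$.
\end{Thm}

In the last two cases $S\nsg\calf$ \cite[15.6]{A}. Thus, leaving aside $G_2(q)$ for $p=3\nmid q$,
\begin{equation}\label{e:simple}
\text{if $S\nnsg\calf$, then $O_p(\calf)=1$, and $\calf$ is simple whenever $O^{p'}(\calf)=\calf$.}
\end{equation}

\begin{Thm}[{\cite[15.6, 16.3, 16.5, 16.8, 16.10]{A}}]\label{t:A}
Assume that $S\nnsg\calf$.
\begin{enuma}
\item If $G$ is of Lie type in characteristic $p$, then $\calf$ is simple.
\item If $G=\Alt_n$, then $O^{p'}(\calf)$ is simple, has index at most $2$, and is realized by $\Alt_{p[n/p]}$.
\item Let $G$ be sporadic, with $S\not\cong3^{1+2}_+$ and $(G,p)\ne(Co_1,5),(Fi_{24}',3)$. Then $\calf$ is simple, unless $(G,p)=(Ru,5)$, when it is the fusion system of $PSL_3(5){:}2$.
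\end{enuma}
\end{Thm}

The exclusions in (c) cover the three places where Oliver and Ruiz found an error or a gap in \cite{A}. We treat them directly in Proposition \ref{p:other}.

\begin{Thm}[{\cite[Theorem 1.1]{RV}}]\label{t:RV}
Up to isomorphism, there are four saturated fusion systems $\calf$ over $3^{1+2}_+$ with $O_3(\calf)=1$. They are those of $PSL_3(3)$ and $PSL_3(3){:}2$, which have two radical subgroups of order $9$, and those of ${}^2F_4(2)'$ and ${}^2F_4(2)$, which have four. In each pair the first has index $2$ in the second.
\end{Thm}

\begin{Thm}[{\cite{CF}, \cite[Theorem 1]{Ko}}]\label{t:Ko}
Let $G$ be simple of Lie type in odd characteristic, with a nonabelian Sylow $2$-subgroup $S$. Then $N_G(S)=SC_G(S)$, unless $G\cong PSp_{2n}(q)$ with $n\ge2$ and $q\equiv\pm3\pmod8$. In that case, the subgroup $SL_2(3)\wr\Sigma_n$ of $SL_2(q)\wr\Sigma_n$ contains the normalizer of a Sylow $2$-subgroup of $Sp_{2n}(q)$.
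\end{Thm}

\section{Weakly closed abelian subgroups and the groups $SL_p^\pm(q)$}\label{s:key}

We allow a central quotient from the start, so as to treat simple groups and their covering groups together.

\begin{Hyp}\label{hyp}
Let $G$ be a finite group, $S\in\Syl_p(G)$, and $A\le S$ an abelian subgroup that is weakly closed in $\calf_S(G)$ and satisfies $C_S(A)=A$. Fix $Z\le Z(G)$, and use bars for images in $G/Z$. Set $\calf=\calf_{\bar S}(\bar G)$ and $W=\Aut_G(A)$. Let $W_0$ consist of those $w\in W$ whose action on $\bar A$ lies in $O^{p'}(\calf)$.
\end{Hyp}

Since $S$ is the only Sylow $p$-subgroup of $SZ$, the subgroup $\bar A$ is weakly closed in $\calf$, and the normalizers of $\bar A$ and $\bar S$ are the images of those of $A$ and $S$. Also, $W_0$ is normal in $W$ and contains all its $p$-elements.

\begin{Lem}\label{l:W0}
Assume Hypotheses \ref{hyp}.
\begin{enuma}
\item If $W_0=W$, then $O^{p'}(\calf)=\calf$.
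\item Let $Q\le S$ and $B\le A\cap Q$, and assume that $C_W(B)$ is a $p$-group. If $w\in W$ agrees on $B$ with an element of $O^{p'}(\Aut_G(Q))$, then $w\in W_0$.
\end{enuma}
\end{Lem}

\begin{proof}
\textbf{(a)} Let $g\in N_G(S)$. By the extension axiom in $O^{p'}(\calf)$, there is $h\in N_G(S)$ that agrees with $g$ on $\bar A$ and whose action on $\bar S$ lies in $O^{p'}(\calf)$. The $p'$-part of $h^{-1}g$ centralizes $\bar A$, hence $A$, and hence $S$, because $C_S(A)=A$. So $h^{-1}g$ acts on $\bar S$ as an inner automorphism. Thus $\Gamma(\calf)=1$.

\textbf{(b)} The map induced by $w$ on $\bar B$ lies in $O^{p'}(\calf)$. By Lemma \ref{l:burnside}(a) for that system, there is $w_0\in W_0$ such that $v=w_0^{-1}w$ is the identity on $\bar B$. Then $v$ multiplies each element of $B$ by an element of $A\cap Z$, so $v^{p^k}\in C_W(B)$ for some $k$. Hence $v$ is a $p$-element, and lies in $W_0$.
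\end{proof}

Matrices in unitary groups are written in an orthonormal basis, and $\zeta$ denotes a primitive $p$-th root of unity.

\begin{Prop}\label{p:key}
Assume Hypotheses \ref{hyp}, with $p$ odd. Let $K\nsg H\le G$, where $A\le H$ and $K=SL_p^\gee(q)$ with $q\equiv\gee\pmod p$. Suppose that
\begin{enumerate}[\rm(i)]
\item $H$ acts on $K$ through a homomorphism $\pi\colon H\to PGL_p^\gee(q)$, and $C_W(Z(K))\le\Aut_H(A)$;
\item $\pi(A)$ is diagonal, and $A$ contains all diagonal $p$-elements of $K$;
\item if $p=3$, then $\pi(A)$ contains the class of $\diag(1,1,\zeta)$.
\end{enumerate}
Then the monomial matrices in $K$ normalize $A$, and the group $\Sigma_p$ that they induce on $A$ is contained in $W_0$.
\end{Prop}

\begin{proof}
By (ii), the commutator of an element of $A$ with a monomial matrix in $K$ is a diagonal $p$-element of $K$, and so lies in $A$. Diagonal matrices in $K$ centralize $A$. This gives the subgroup $\Sigma_p\le W$. As $W_0\nsg W$, it suffices to find one odd permutation in $W_0$.

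Index the basis by $\Z/p$, and define matrices
\[ a\colon e_i\mapsto\zeta^ie_i,\qquad x\colon e_i\mapsto e_{i+1},\qquad
b\colon e_i\mapsto\zeta^{i(i-1)/2}e_i,\qquad f\colon e_i\mapsto\sum_j\zeta^{ij}e_j. \]
Then $P=\gen{a,x}\le K$ is extraspecial of order $p^3$ with centre $Z(K)$, and
\begin{equation}\label{e:rel}
bab^{-1}=a,\qquad bxb^{-1}=xa,\qquad fxf^{-1}=a,\qquad faf^{-1}=x^{-1}.
\end{equation}
A scalar multiple of $f$ lies in $GL_p^\gee(q)$: when $\gee=-1$, use a scalar of norm $1/p$. Since $f^4$ is scalar and $PSL_p^\gee(q)$ has odd index $p$ in $PGL_p^\gee(q)$, we can rescale $f$ to lie in $K$. Some $t\in A$ acts on $K$ as $b$ does. This is (iii) when $p=3$, while for $p\ge5$ we have $\det b=\zeta^{\binom p3}=1$ and can take $t=b$.

Set
\[ C=C_A(K),\qquad Q=PC,\qquad B=\gen aC. \]
Then $Q$ lies in the $p$-subgroup $A\gen x$ of $N_G(A)$. After conjugating $H$ in $N_G(A)$, we may assume that $Q\le S$. The group $\gen{P,t,ftf^{-1}}$ is generated by $p$-elements, normalizes $P$, and centralizes $C$. By \eqref{e:rel} it induces $SL_2(p)$ on $P/Z(P)$, so it is transitive on $P\smallsetminus Z(P)$. Let $m$ be a primitive root modulo $p$. We conclude that some element of $O^{p'}(\Aut_G(Q))$ centralizes $C$ and sends $a$ to $a^m$.

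The monomial matrix $g\colon e_i\mapsto-e_{i/m}$ lies in $K$, and it too centralizes $C$ and sends $a$ to $a^m$. Its underlying permutation is a $(p-1)$-cycle, which is odd. By Lemma \ref{l:W0}(b), it remains to show that $C_W(B)$ is a $p$-group. Since $Z(K)\le B$, each $w\in C_W(B)$ is induced by some $h\in H$, by (i). Now $\pi(h)$ fixes $a$, which has distinct eigenvalues, so $\pi(h)$ is diagonal. Therefore $w$ is the identity on $A/C\cong\pi(A)$ as well as on $C$, and has $p$-power order.
\end{proof}

\section{Fusion systems of classical groups}\label{s:classical}

In this section $p$ is odd and prime to $q$. By a \emph{classical group} we mean the full isometry group $I=GL_n^\gee(q)$, $Sp_n(q)$ or $GO_n^\gee(q)$ of a space $V$, with $q$ odd for orthogonal groups of odd dimension. Set $\ell=v_p(q^{p-1}-1)$. Set $\mu=\ord_p(\gee q)$ in the first case, and $\mu=\lcm(2,\ord_p(q))$ in the others. For $d\mid(p-1)$, let $C_d$ be the subgroup of order $d$ in $(\Z/p^\ell)^\times$.

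By Weir \cite{Weir}, there is a decomposition $V=V_0\perp V_1\perp\dots\perp V_\kappa$, with $V_1,\dots,V_\kappa$ isometric of dimension $\mu$, such that $I$ has a Sylow $p$-subgroup
\[ S=A\rtimes U,\qquad A=\gen{a_1,\dots,a_\kappa}\cong(\Z/p^\ell)^\kappa,\qquad U\in\Syl_p(\Sigma_\kappa). \]
Here $S$ is trivial on $V_0$, and $U$ permutes the other $V_i$ and the $a_i$. The element $a_i$ acts only on $V_i$, where its eigenvalues are the $\xi^c$ for $c\in C_\mu$, with $\xi$ a primitive $p^\ell$-th root of unity. We call $(\ell,\mu,\kappa)$ the \emph{type} of $I$.

For the rest of the section we fix such a triple with $\mu\ge2$ and $\kappa\ge p$. (If $\kappa<p$, then $S$ is abelian.) Regard $S$ as a group of complex monomial $\kappa\times\kappa$ matrices, with $A$ diagonal and $U$ consisting of permutation matrices. Set
\[ \chi(s)=\sum_{i=1}^\kappa\sum_{c\in C_\mu}(s_{ii})^c\qquad(s\in S). \]
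Let $\calm$ be the fusion system over $S$ whose morphisms are all injective homomorphisms between subgroups that preserve $\chi$.

\begin{Lem}\label{l:char}
For each classical group $I$ of type $(\ell,\mu,\kappa)$, we have $\calf_S(I)=\calm$.
\end{Lem}

\begin{proof}
The Brauer character of $V$ on $S$ is $\chi+\dim V_0$, so $\calf_S(I)\le\calm$. Conversely, let $\varphi\colon P\to S$ be in $\calm$. The two actions of $P$ on $V$, one of them through $\varphi$, give isomorphic modules. This settles the linear case.

In the other cases, $V'=[V,P]$ and $V''=[V,\varphi(P)]$ are isomorphic $P$-modules, and are nondegenerate with orthogonal complements $C_V(P)$ and $C_V(\varphi(P))$. It suffices to find an equivariant isometry $V'\to V''$: by Witt's theorem it extends to an element of $I$, and this element induces $\varphi$.

Since $p$ is odd, no nontrivial irreducible $\bar\F_qP$-module is self-dual. So in the symplectic and orthogonal cases, the isotypic components of $V'$ and $V''$ over $\bar\F_q$ are totally singular and are paired with their duals. Hence equivariant isometries exist over $\bar\F_q$, and they form a torsor under a product of general linear groups. The same holds in the unitary case, where the isometry group becomes a general linear group over $\bar\F_q$. By Lang's theorem, the torsor has a rational point.
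\end{proof}

We can therefore compute in whichever group is convenient. By Dirichlet's theorem there is an odd prime $r$ of order $p(p-1)$ modulo $p^{\ell+1}$. Set
\begin{equation}\label{e:std}
q=r^{(p-1)/\mu},\qquad \E=\F_{r^{p-1}}=\F_{q^\mu},\qquad V=\E^\kappa\quad\text{(as an $\F_q$-space)}.
\end{equation}
Then $r$ generates $C_{p-1}$, $q$ generates $C_\mu$, and $|O_p(\E^\times)|=p^\ell$. So $GL(V)$ has type $(\ell,\mu,\kappa)$, with $S$ acting by monomial matrices over $\E$.

Set $\cald=O^{p'}(\calm)$. Let $W=C_\mu\wr\Sigma_\kappa\le\Aut(A)$ be the group of monomial matrices with nonzero entries in $C_\mu$, and let $\delta\colon W\to C_\mu$ multiply those entries. Then $\Ker\delta=D\rtimes\Sigma_\kappa$, where $D\cong C_\mu^{\kappa-1}$ is diagonal. Since $\kappa\ge3$, the group $D$ acts on the $\gen{a_i}$ by characters that are pairwise distinct modulo $p$.

\begin{Prop}\label{p:D}\leavevmode
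\begin{enuma}
\item $A$ contains every abelian normal subgroup of $S$. It is centric and weakly closed in $\calm$, and $\Aut_\calm(A)=W$.
\item The group $W_0=\Aut_\cald(A)$ is $\Ker\delta$. Hence $\Gamma(\calm)\cong C_\mu$.
\item Each element of order $p$ in $U$ is $\cald$-conjugate to an element of $A$.
\item No subgroup $1\ne T<S$ is strongly closed in $\cald$. Hence $\cald$ is simple.
\end{enuma}
\end{Prop}

\begin{proof}
We work in the group $GL(V)$ of \eqref{e:std}.

\textbf{(a)} An element $s\in S\smallsetminus A$ moves some index $i$ in a cycle of length at least $p\ge3$. So $[a_i,s,s]\ne1$, and $s$ lies in no abelian normal subgroup. Also, $\dim[V,s]\ge(p-1)\mu$, whereas $\dim[V,a_j]=\mu$ for all $j$. So all conjugates of the $a_j$ in $S$ lie in $A$, and $A$ is weakly closed. Clearly $C_S(A)=A$. An automorphism of $A$ preserves $\chi$ exactly when it permutes the linear characters $s\mapsto(s_{ii})^c$, that is, when it lies in $W$.

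\textbf{(b)} Let $K=SL_p(\E)$ act on the first $p$ coordinates, and let $H=GL_p(\E)\times GL_{\mu(\kappa-p)}(q)$ be the centralizer of $Z(K)$. Proposition \ref{p:key} applies, so $W_0$ contains a transposition. It therefore contains its normal closure in $W$, which is $\Ker\delta$.

For the other inclusion, let $X$ be the $\calm$-class of $z=\diag(\zeta,\dots,\zeta)\in Z(S)$. Its elements fix no nonzero vector of $V$, while every element of order $p$ in $S\smallsetminus A$ fixes one. So $X\subseteq A$, and $X$ is the $W$-orbit of $z$ by Lemma \ref{l:burnside}(a). Define $d\colon X\to C_\mu$ by
\[ d\bigl(\diag(\zeta^{c_1},\dots,\zeta^{c_\kappa})\bigr)=c_1\cdots c_\kappa. \]
Then $d(w(y))=\delta(w)d(y)$ for $w\in W$ and $y\in X$.

If $\varphi\colon P\to Q$ is a morphism between centric subgroups, then $z\in P$, and we set $\theta(\varphi)=d(\varphi(z))$. By Lemma \ref{l:burnside}(a), $\varphi$ agrees on $\gen{P\cap X}$ with an element of $W$. So $d(\varphi(y))=\theta(\varphi)d(y)$ for all $y\in P\cap X$, and it follows that $\theta$ is multiplicative. Its restriction to $W$ is $\delta$, so $W_0\le\Ker\delta$ by Proposition \ref{p:theta}.

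\textbf{(c)} Replacing each $p$-cycle by the block $\diag(1,\zeta,\dots,\zeta^{p-1})$ gives an $\calm$-conjugate in $A$. Now apply the Frattini condition, noting that $\Aut_\calm(S)$ normalizes $A$.

\textbf{(d)} Let $T\ne1$ be strongly closed in $\cald$. Then $T\cap A$ is $W_0$-invariant, and it is nontrivial since $Z(S)\le A$. The actions of $D$ and $\Sigma_\kappa$ show that $T\cap A=\Omega_j(A)$ for some $j\ge1$. As $U$ is generated by elements of order $p$, part (c) gives $U\le T$. So $T$ contains $[A,U]$, which has exponent $p^\ell$. Hence $j=\ell$ and $T=S$.
\end{proof}

Let $\calm_0$ be the saturated subsystem of index $\gcd(2,\mu)$ in $\calm$. Since $\mu\ge2$, the derived group $I'$ of a classical group $I$ of our type has index prime to $p$ and centre of order prime to $p$. So the simple group $I'/Z(I')$ has fusion system $\calf_S(I')$.

\begin{Lem}\label{l:M0}\leavevmode
\begin{enuma}
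\item For each classical group $I$ of type $(\ell,\mu,\kappa)$, we have $\calm_0\le\calf_S(I')\le\calm$.
\item We can choose $I$ so that $\calf_S(I')=\calm_0$, and so that $I$ is normal of index prime to $p$ in a group $\hat I$ with $\Aut_{\hat I}(A)=C_{p-1}W$. Here $C_{p-1}$ acts by scalars.
\end{enuma}
\end{Lem}

\begin{proof}
\textbf{(a)} By the Frattini argument, $I/I'C_I(A)\cong W/\Aut_{I'}(A)$. This is a quotient of $W/W_0\cong C_\mu$, and its order is the index of $\calf_S(I')$ in $\calm$. In the symplectic and orthogonal cases, $I/I'$ has exponent at most $2$. In the linear and unitary cases, $C_I(A)$ contains a maximal torus of $I$, which maps onto $I/I'$.

\textbf{(b)} Use \eqref{e:std}. If $\mu$ is odd, take $I=GL(V)$. If $\mu$ is even, write $\bar t=t^{q^{\mu/2}}$ for $t\in\E$, and let $I$ be the orthogonal group of the form $\sum_i\Tr_{\E/\F_q}(v_i\bar v_i)$. This contains $S$, since $p^\ell\mid(q^{\mu/2}+1)$. The elements of $C_I(A)$ are diagonal over $\E$, with entries satisfying $t\bar t=1$, so they have determinant $1$ over $\F_q$. As $I$ contains reflections and $q$ is odd, $I'C_I(A)\ne I$. So $\calf_S(I')=\calm_0$ in both cases.

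The map $\phi\colon(v_i)\mapsto(v_i^r)$ has order $p-1$, normalizes $I$, and acts on $A$ as the scalar $r$. Take $\hat I=I\gen\phi$.
\end{proof}

We next describe the extensions of $\cald$. Write $\Aut(\cald)$ for the group of automorphisms of $S$ that preserve $\cald$.

\begin{Prop}\label{p:ext}
Assume $\mu\ge3$, and let $\cale$ be a saturated fusion system over $S$ with $O^{p'}(\cale)=\cald$.
\begin{enuma}
\item We have $W_0\le\Aut_\cale(A)\le C_{p-1}W$, and $\cale$ is determined by $\Aut_\cale(A)$.
\item Every element of $\Aut(\cald)$ preserves $\cale$.
\item If $\cale\ge\calm_0$, then $\cale=\calf_S(H)$ for some $I'\le H\le\hat I$, with $I$ and $\hat I$ as in Lemma \ref{l:M0}(b).
\end{enuma}
\end{Prop}

\begin{proof}
Note that $\kappa\ge p\ge5$. Let $\Lambda=(\Z/p^\ell)^\times$ act on $A$ by scalars. We claim that restriction to $A$ induces an injection
\begin{equation}\label{e:inj}
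\Aut(\cald)/\Aut_\cald(S)\longrightarrow\Lambda W/W_0.
\end{equation}

\textbf{Step 1: } Each $\alpha\in\Aut(\cald)$ normalizes $A$, by Proposition \ref{p:D}(a). Its restriction normalizes $W_0$, and hence $D=O_{p'}(W_0)$. So it permutes the $\gen{a_i}$, and is a permutation matrix times some $\diag(t_1,\dots,t_\kappa)$. Taking commutators with transpositions shows that $t_i/t_j\in C_\mu$ for all $i,j$. Thus $\alpha|_A\in\Lambda W$.

\textbf{Step 2: } Suppose that $\alpha|_A\in W_0$. We must show that $\alpha\in\Aut_\cald(S)$, and by the extension axiom we may assume that $\alpha|_A$ is the identity. Then $\alpha$ is also the identity on $S/A$, since $C_S(A)=A$. So $\lambda_i(u)=\alpha(u)_{ii}$ defines a linear character of the stabilizer $U_i$ of $i$ in $U$.

Let $u\in U$ have order $p$. By Proposition \ref{p:D}(c), $u$ is $\cald$-conjugate to some $y\in A$. Then $\alpha(u)$ is $\cald$-conjugate to $\alpha(y)=y$, and so $\chi(\alpha(u))=\chi(u)$. This says that
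\[ \sum_{u(i)=i}\ \sum_{c\in C_\mu}\lambda_i(u)^c=\sum_{u(i)=i}\ \sum_{c\in C_\mu}1, \]
which forces $\lambda_i(u)=1$ whenever $u\in U_i$. Each $U_i$ is a product of iterated wreath products of groups of order $p$, so it is generated by elements of order $p$. Hence every $\lambda_i$ is trivial.

Thus $\alpha$ changes no diagonal entry of any element of $S$. So it preserves $\chi$ and lies in $\Aut_\calm(S)$. Finally, $\theta_\calm(\alpha)=\theta_\calm(\alpha|_A)=1$, so $\alpha\in\Aut_\cald(S)$. This proves the claim.

\textbf{Step 3: } By the Frattini condition, $\cale$ is generated by $\cald$ and $\Aut_\cale(S)\le\Aut(\cald)$, and $\Aut_\cale(A)/W_0$ is the image of $\Aut_\cale(S)$ under \eqref{e:inj}. This image is a $p'$-subgroup of the abelian group $\Lambda W/W_0$. Parts (a) and (b) follow.

For (c), let $Y\le N_{\hat I}(A)$ be the full preimage of $\Aut_\cale(A)$. It contains $N_{I'}(A)$ because $\cale\ge\calm_0$. So $H=I'Y$ satisfies $N_H(A)=Y$ and $O^{p'}(\calf_S(H))=\cald$. By (a), $\calf_S(H)=\cale$.
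\end{proof}

\section{Fusion systems of the known simple groups}\label{s:simple}

We begin with the cases that follow quickly from Section \ref{s:defs}. In the first two propositions, $G$ is a known simple group, $S\in\Syl_p(G)$, $\calf=\calf_S(G)$, and $S\nnsg\calf$.

\begin{Prop}\label{p:other}
Assume that $G$ is alternating, sporadic, or of Lie type in characteristic $p$, or that $S\cong3^{1+2}_+$ and $G$ is not of type $G_2$. Then $O^{p'}(\calf)$ is simple, has index at most $2$, and is realized by a known simple group.
\end{Prop}

\begin{proof}
If $S\cong3^{1+2}_+$, then $O_3(\calf)=1$ by \eqref{e:simple}. The Frattini condition shows that $O_3(O^{3'}(\calf))$ is normal in $\calf$, hence trivial. Also, $O^{3'}(\calf)$ has the same radical subgroups as $\calf$. By Theorem \ref{t:RV}, it has index at most $2$ and is realized by $PSL_3(3)$ or ${}^2F_4(2)'$. It is simple by Theorem \ref{t:FF}.

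By Theorem \ref{t:A} and \eqref{e:simple}, it remains to show that $\Gamma(\calf)=1$ for $(Co_1,5)$ and $(Fi_{24}',3)$. We use two facts from \cite{Atlas}.

First, $Z=Z(S)$ has order $p$, and $C_G(Z)$ is $5^{1+2}{:}SL_2(5)$ or $3^{1+10}{:}PSU_5(2)$, respectively. This group is generated by $p$-elements, and $O_p(C_G(Z))$ is centric. So $\theta_\calf$ is trivial on the elements of $\Aut_\calf(S)$ that centralize $Z$.

Second, $S$ contains a self-centralizing elementary abelian subgroup $Y$, of order $5^2$ or $3^7$, whose automizer contains $SL_2(5)$ or $\Omega_7(3)$ acting naturally. These groups are generated by $p$-elements, and can move any vector to any of its nonzero multiples. As $Z\le Y$, every automorphism of $Z$ lies in $O^{p'}(\calf)$, and so extends to $S$ in that system. Together with the first fact, this gives $\Gamma(\calf)=1$.
\end{proof}

The case of $Fi_{24}'$ also follows from Gautam's classification \cite{Gau} of the fusion systems over its Sylow $3$-subgroup.

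\begin{Prop}\label{p:two}
If $p=2$ and $G$ is of Lie type in odd characteristic, then $\calf$ is simple.
\end{Prop}

\begin{proof}
By \eqref{e:simple}, we must show that $\Gamma(\calf)=1$. By Theorem \ref{t:Ko}, we may assume that $G=PSp_{2n}(q)$ with $n\ge2$ and $q\equiv\pm3\pmod8$. We work in $Sp_{2n}(q)$, and use bars for images in $G$.

Let $M=SL_2(3)\wr\Sigma_n$ and $B=Q_8^n\nsg M$. Choose elements $y_1,\dots,y_n$ of order $3$, one in each factor, that are permuted by $\Sigma_n$. Set $\tau=(1\,2)$, and choose $S$ so that $\bar B\gen{\bar\tau}\le S$ and $N_G(S)\le\bar M$.

The group $PSp_4(q)\cong\Omega_5(q)$ contains the perfect monomial group $2^4{:}\Alt_5$ with odd index. Let $L$ be its preimage in $Sp_4(q)$. A Sylow $2$-subgroup of $L$ has index $3$ in its normalizer in $L$. So we can arrange that $L$ contains $(Q_8\wr\gen\tau)\gen{y_1y_2}$, which is a Sylow normalizer in $Sp_4(q)$. Set $Q=O_2(L)\times Q_8^{n-2}\le B\gen\tau$.

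An element that centralizes $B$ or $Q$ modulo $\pm1$ centralizes all squares in that group, so it preserves each summand in the corresponding orthogonal decomposition. Since $2^2$ is self-centralizing in $PSL_2(q)$, and $2^4$ in $\Omega_5(q)$, the element lies in $B$ or $Q$. Thus $\bar B$ and $\bar Q$ are centric.

Applying $\theta_\calf$ to $\Aut_\calf(\bar B)$ gives a homomorphism $f\colon M\to\Gamma(\calf)$, which is onto since $N_G(S)\le\bar M$. Its target has odd order, so $f$ is trivial on $B$ and $\Sigma_n$. Hence the $f(y_i)$ are all equal and generate $\Gamma(\calf)$. Now $y_1y_2$ normalizes $B\gen\tau$, so $\theta_\calf$ takes the same value on its actions on $\bar B$ and on $\bar Q$. The second value is $1$, because $L$ is generated by $2$-elements. So $f(y_1)^2=1$, and $\Gamma(\calf)=1$.
\end{proof}

Now let $p$ be odd and prime to $q$. Section \ref{s:classical} leaves out the exceptional groups, and the groups $PSL_n^\gee(q)$ with $q\equiv\gee\pmod p$. We recall their Sylow structure from \cite[10-1]{GL} and \cite[\S\,4.10]{GLS}; for the twisted tori and the centralizers see \cite{Kl}, \cite{Ma} and \cite[Tables 5.1, 5.2]{LSS}. If such a simple group has a nonabelian Sylow $p$-subgroup, then one of the following holds:
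\begin{itemize}
\item $p=3$ and the group is $G_2(q)$;
\item $p=3$, the group is ${}^2F_4(q)'$ with $9\nmid(q+1)$, and the Sylow subgroup is $3^{1+2}_+$;
\item the group is $G/Z(G)$, where $G=\bG^F$ is of simply connected type and appears in Table \ref{tbl}.
\end{itemize}

\begin{table}[ht]
\[ \renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc}
&G&p&W&C_G(z)\\\hline
(1)&SL_n^\gee(q)&p\le n&\Sigma_n&\\
&F_4(q)&3&W(F_4)&\\
&E_6^\gee(q)&3,5&W(E_6)&\\
&E_7(q),\ E_8(q)&3,5,7&W(E_7),\ W(E_8)&\\\hline
(2)&E_6^{-\gee}(q)&3&W(F_4)&\\\hline
(3)&{}^2F_4(q),\ 9\mid(q+1)&3&GL_2(3)&SU_3(q)\\
(4)&E_8(q),\ q\equiv\pm2\ (5)&5&(4\circ2^{1+4}).\Sigma_6&SU_5(q^2)\\
(5)&{}^3D_4(q)&3&\Sigma_3\times2&(SL_3^\gee(q)\circ(q^2+\gee q+1)).3
\end{array} \]
\caption{Except in (4), $q\equiv\gee\pmod p$. For $SL_3^\gee(q)$ we require $9\mid(q-\gee)$.}\label{tbl}
\end{table}

For each entry there is an $F$-stable maximal torus $\bT$ such that $A=O_p(\bT^F)$ is normal and self-centralizing in some $S\in\Syl_p(G)$, and $W=\Aut_G(A)$ is as listed. In (1), $F$ acts on $\bT$ by $t\mapsto t^{\gee q}$, and $W$ is the Weyl group. In (2), the groups $S$, $A$ and $W$ are those of the subgroup $F_4(q)$. In (3)--(5), $|S:A|=p$, and $Z(S)=\gen z$ has order $p$. There $\bT^F$ meets the normal subgroup $SL_p^\pm$ of $C_G(z)$ in its diagonal torus, and in (5), $C_G(z)$ induces $PGL_3^\gee(q)$ on that subgroup.

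In (3)--(5) and for $SL_3^\gee(q)$, we have $|S:Z(S)|>p^2$, so $A$ is the only abelian subgroup of index $p$ in $S$. In the other cases, $\Omega_1(A)$ is the only elementary abelian subgroup of its rank in $S$ by \cite[10-2]{GL}, and $A=C_S(\Omega_1(A))$. So $A$ is always weakly closed, and Hypotheses \ref{hyp} hold.

\begin{Prop}\label{p:exc}
Let $G$ and $p$ be as in Table \ref{tbl}, and let $\calf$ be the $p$-fusion system of $G/Z$ for some $Z\le Z(G)$. Then $O^{p'}(\calf)=\calf$.
\end{Prop}

\begin{proof}
By Lemma \ref{l:W0}(a), it suffices to show that $W_0=W$.

\textbf{Cases (1) and (2): } In case (1), choose a subdiagram of type $A_{p-1}$ in the Dynkin diagram. Let $\Psi$ be its root system, and $\bK\cong SL_p$ the corresponding subgroup. Then $K=\bK^F\cong SL_p^\gee(q)$, with diagonal torus $(\bT\cap\bK)^F$. Let $z$ generate $Z(K)$, and set $H=C_G(z)$.

By Steinberg's theorem, $C_\bG(z)$ is connected, and its roots are the $\beta$ with $\beta(z)=1$. The orthogonal projection of such a root to the span of $\Psi$ lies in the root lattice $\Z\Psi$. If $\beta$ is no longer than the roots in $\Psi$, this forces $\beta\in\Psi$ or $\beta\perp\Psi$. If it is longer, then $\bG=F_4$, and $\beta$ pairs evenly with the coroots of $\Psi$. The projection then lies in $2\Z\Psi$, and is zero by comparing lengths. Hence $\bK\nsg C_\bG(z)$, and conditions (i) and (ii) of Proposition \ref{p:key} hold.

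When $p=3$ and the rank is greater than $2$, take a simple root $\gamma$ adjacent to the subdiagram. Then $\gamma^\vee(\zeta)\in A$ acts on $K$ as $\diag(1,1,\zeta^{\pm1})$, up to the order of the basis, which gives (iii). For $SL_3^\gee(q)$, condition (iii) holds because $\zeta$ has a cube root $\xi$ with $\xi^{q-\gee}=1$.

So $W_0$ contains the reflections in the roots of $\Psi$, and their conjugates. These generate $W$ when there is one root length. For $F_4$, use both subdiagrams of type $A_2$. In case (2), use the same subgroups $K\nsg H$ of $F_4(q)$; conditions (i)--(iii) are unchanged since $A$ and $W$ are.

\textbf{Cases (3) and (4): } Proposition \ref{p:key} applies with $K=H=C_G(z)$, where (iii) holds in case (3) because $9\mid(q+1)$. So $W_0$ contains a transposition. This has determinant $-1$ on $\Omega_1(A)$, and therefore lies outside $O^{p'}(W)$. But $O^{p'}(W)$ has index $2$ in $W$. (In (4), it contains $4\circ2^{1+4}$ because $\Alt_6$ acts irreducibly on $2^4$ and preserves no nondegenerate quadratic form.) Hence $W_0=W$.

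\textbf{Case (5): } Here $Z(G)=1$. Proposition \ref{p:key} applies with $H=C_G(z)$, since $\pi(A)$ is the full diagonal $3$-subgroup of $PGL_3^\gee(q)$. So $W_0$ contains a subgroup $\Sigma_3$ that centralizes $z$. As $|W|=12$, it remains to find an element of $W_0$ that inverts $z$.

By Theorem \ref{t:FF}, $z$ has a conjugate $y\in S\smallsetminus\gen z$. Set $Y=\gen{y,z}$. The group $S$ has rank $2$, since $A$ does and $\Omega_1(A)$ is not central. So $Y=\Omega_1(Z(C_S(Y)))$. As $C_S(Y)<S$, it follows that $N_S(Y)>C_S(Y)$, and $\Aut_G(Y)$ contains a transvection fixing $z$. The same argument in a Sylow subgroup of $C_G(y)$ gives a transvection fixing $y$. Together they generate $SL_2(3)$, which inverts $z$. Now apply Lemma \ref{l:burnside}(a) to $O^{3'}(\calf)$.
\end{proof}

\begin{Prop}\label{p:G2}
Let $G=G_2(q)$ with $q\equiv\gee\pmod3$, let $S\in\Syl_3(G)$, and set $\calf=\calf_S(G)$. If $9\nmid(q-\gee)$, then $S\nsg\calf$. Otherwise $|O_3(\calf)|=3$, and $O^{3'}(\calf)$ has index $2$ and is realized by $SL_3^\gee(q)$.
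\end{Prop}

\begin{proof}
We can choose $S$ in a subgroup $K=SL_3^\gee(q)$ whose centre $Z$ satisfies $C_G(Z)=K$ and $N_G(Z)=K.2$ \cite[\S\,4.7]{GLS}. The $7$-dimensional module for $G$ has composition factors $3$, $3^*$, $1$ for $K$. On it, a generator of $Z$ has a fixed space of dimension $1$, while the other elements of order $3$ in $K\smallsetminus Z$ have fixed spaces of dimension $3$. So $Z$ is strongly closed. By \cite[Corollary I.4.7]{AKO} it is normal in $\calf$, and thus $\calf=\calf_S(K.2)$.

If $9\nmid(q-\gee)$, then $1<Z<S$ is a central series with strongly closed terms, so $S\nsg\calf$ by \cite[Proposition I.4.6]{AKO}. Otherwise $O^{3'}(\calf)=\calf_S(K)$ by Proposition \ref{p:exc}, and this has index $2$ since $K.2$ inverts $Z$. The centre of $O_3(\calf)/Z$ is an abelian strongly closed subgroup for $K/Z$, and $S/Z$ is nonabelian. So $O_3(\calf)=Z$ by Theorem \ref{t:FF}.
\end{proof}

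The next proposition is the only one that uses the classification of finite simple groups. Its notation is that of Section \ref{s:classical}.

\begin{Prop}\label{p:exotic}
Assume $\mu\ge3$. Then every realizable fusion system $\cale$ over $S$ with $O^{p'}(\cale)=\cald$ contains $\calm_0$.
\end{Prop}

\begin{proof}
Write $\cale=\calf_S(H)$ with $O_{p'}(H)=1$, and let $N$ be a minimal normal subgroup of $H$. Then $N\cap S\ne1$ is strongly closed in $\cald$, so $S\le N$ by Proposition \ref{p:D}(d). Hence $O^{p'}(\calf_S(N))=\cald$. The same reasoning, applied to a simple direct factor of $N$, shows that $N$ is simple.

We have $\kappa\ge p\ge5$. By Proposition \ref{p:D}(a), $A$ is the only self-centralizing abelian normal subgroup of $S$. The group
\[ R=O^{p'}(\Aut_N(A))=O^{p'}(W_0)=D\rtimes\Alt_\kappa \]
satisfies $O_p(R)=1$. It has a noncentral abelian normal subgroup, so it is not a central product of quasisimple groups. We go through the possibilities for $N$.
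\begin{itemize}
\item For $p\ge5$, sporadic groups have $p$-rank less than $p$ \cite[Table 5.6.1]{GLS}. So $N$ is not sporadic.
\item If $N=\Alt_n$, then $A$ is generated by $\kappa=[n/p]$ disjoint $p$-cycles. Theorem \ref{t:A}(b) gives $|W_0|=\frac12(p-1)^\kappa\kappa!$, which exceeds $\mu^{\kappa-1}\kappa!$.
\item Suppose $N$ is of Lie type in characteristic $p$. Since $O_p(R)=1$ and $A$ is centric, $A=O_p(N_N(A))$. By the Borel--Tits theorem, $N_N(A)$ is parabolic, and as $p\ge5$, $R$ is a central product of quasisimple groups \cite[2.6.5, 3.1.5]{GLS}. This is impossible.
\item Suppose $N$ comes from Table \ref{tbl}. The group in the column headed $W$ has no nontrivial normal $p$-subgroup, so the image in $N$ of $O_p(\bT^F)$ is self-centralizing in $S$, and equals $A$. In (1), $R$ is then quasisimple, and in (4), $A$ has rank $4<p$. Both are impossible.
\end{itemize}
So $N=I'/Z(I')$ for a classical group $I$ of type $(\ell',\mu',\kappa')$, with $\mu'\ge2$ and $\kappa'\ge p$. Comparing the groups $A$ and the orders of the groups $W_0$ shows that this type is $(\ell,\mu,\kappa)$. By Lemma \ref{l:M0}(a), some $\alpha\in\Aut(S)$ carries $\calf_S(N)$ to a system between $\calm_0$ and $\calm$. Then $\alpha\in\Aut(\cald)$, so it preserves $\calm_0$ by Proposition \ref{p:ext}(b). Hence $\calm_0\le\calf_S(N)\le\cale$.
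\end{proof}

We can now assemble the proof.

\begin{Thm}\label{t:final}
Theorem \ref{ThA} holds. If $S\nnsg\calf$, then $\Gamma(\calf)$ has order $2$ in case \textup{(b)}, is cyclic in case \textup{(c)}, and has order at most $2$ in case \textup{(d)}. In case \textup{(c)} we also have the following.
\begin{enumerate}[\rm(1)]
\item There is a group $G_0$ realizing $\calf_0$ such that each realizable $\cale$ over $S$ with $O^{p'}(\cale)=O^{p'}(\calf)$ is realized by a group in which $G_0$ is normal of index prime to $p$.
\item If $\calf$ has index prime to $p$ in a saturated fusion system $\cale$, then every automorphism of $\cale$ preserves $\calf$.
\end{enumerate}
\end{Thm}

\begin{proof}
Assume $S\nnsg\calf$, so that $S$ is nonabelian. If $p=3$ and $G\cong G_2(q)$ with $3\nmid q$, then (b) holds by Proposition \ref{p:G2}. Otherwise, Propositions \ref{p:other}, \ref{p:two} and \ref{p:exc}, with \eqref{e:simple}, give (d) and $|\Gamma(\calf)|\le2$ in all cases but one.

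In the remaining case, $p$ is odd and $G=I'/Z(I')$ for a classical group $I$ over $\F_q$ of type $(\ell,\mu,\kappa)$, with $\mu\ge2$ and $\kappa\ge p$. Then $\calm_0\le\calf\le\calm$ by Lemma \ref{l:M0}(a). By Proposition \ref{p:D}, $O^{p'}(\calf)=\cald$ is simple, and $\Gamma(\calf)$ is a subgroup of $C_\mu$.

If $q\equiv\pm1\pmod p$, then $\mu=2$ and $\cald=\calm_0$. By Lemma \ref{l:M0}(b), this system is realized by a simple orthogonal group of dimension $2\kappa\ge6$. So (d) holds.

If $q\not\equiv\pm1\pmod p$, then $\mu\ge3$ and $p\ge5$. Take $\calf_0=\calm_0$, which is normal of index at most $2$ in $\calf$. By Propositions \ref{p:ext}(c) and \ref{p:exotic}, a saturated system $\cale$ over $S$ with $O^{p'}(\cale)=\cald$ is realizable exactly when it contains $\calf_0$. In particular, $\cald$ is exotic, since it has index $\mu/\gcd(2,\mu)>1$ in $\calm_0$. So (c) holds. Point (1) follows from Proposition \ref{p:ext}(c). Point (2) follows from Proposition \ref{p:ext}(b), because each automorphism of $\cale$ preserves $O^{p'}(\cale)=\cald$.
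\end{proof}

\end{document}
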